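\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{notation}[proposition]{Notation}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{construction}[proposition]{Construction}
\numberwithin{equation}{section}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
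\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\frm}{\mathfrak{m}}
\newcommand{\frU}{\mathfrak{U}}
\newcommand{\frX}{\mathfrak{X}}
\newcommand{\frZ}{\mathfrak{Z}}
\newcommand{\HK}{\mathrm{HK}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\rig}{\mathrm{rig}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\PD}{\mathrm{PD}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spwf}{Spwf}
\DeclareMathOperator{\Spm}{Sp}

\begin{document}

\title{A short proof of the rigid Hyodo--Kato isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ertl and Yamada that the rigid Hyodo--Kato map of a strictly semistable weak formal scheme becomes a quasi-isomorphism after extension of scalars.
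It rests on one explicit homotopy equivalence of Koszul complexes, and needs no Frobenius, K\"unneth formula or finiteness theorem.
We also recover the independence of the uniformiser and the comparison with the crystalline map.\\

\noindent
\textsc{R\'esum\'e.}
Nous donnons une d\'emonstration courte de l'isomorphisme de Hyodo--Kato rigide d'Ertl et Yamada.
Elle repose sur une \'equivalence d'homotopie explicite entre complexes de Koszul.
Nous retrouvons aussi l'ind\'ependance de l'uniformisante et la comparaison avec le morphisme cristallin.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

%%%%%%%%%%%%%%%%
\section*{Introduction}
%%%%%%%%%%%%%%%%

Fix a complete discretely valued field $K$ of characteristic zero whose residue field $k$ is perfect of characteristic $p>0$.
Write $V$ for its ring of integers, $\frm$ for the maximal ideal and $e$ for the absolute ramification index, and put $W=W(k)$ and $F=W[1/p]$.
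For a proper semistable $V$-scheme, Hyodo and Kato \cite{HK} identified the de Rham cohomology of the generic fibre with the scalar extension of the log crystalline cohomology of the special fibre.
Their proof, like the later one of Beilinson \cite{Bei}, rests on the invertibility of Frobenius.
Gro\ss e-Kl\"onne \cite{GK3} dispensed with properness by working with dagger spaces and auxiliary log schemes with boundary.

Ertl and Yamada \cite{EY2} found a version of this isomorphism which is given by a formula.
They embed the special fibre $Y$ of a weak formal log scheme $\cX$ locally into a log smooth family over the open unit disk $\cS$ with coordinate $s$.
Following Kim and Hain \cite{KH}, they adjoin to the absolute log de Rham complex of the family a variable $u$ with $du=-d\log s$.
This defines $R\Gamma_\HK(\cX,\pi)=R\Gamma_\HK(Y)$.
For a uniformiser $\pi$ and $q\in\frm\setminus\{0\}$, the substitution $s\mapsto\pi$, $u\mapsto-\log_q(\pi)$ defines
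\[\Psi_{\pi,q}\colon R\Gamma_\HK(\cX,\pi)\rightarrow R\Gamma_\dR(\cX).\]
The purpose of this paper is a simpler proof of their main results, which we collect in one statement.
The notation is recalled in the body of the paper.

\begin{maintheorem}[{Ertl--Yamada \cite[\S\S3, 4, 6]{EY2}}]
Let $Y$ be a strictly semistable log scheme over $k^0$ with (possibly empty) horizontal divisor $D$.
Let $\cX$ be a log smooth and adic weak formal log scheme over $V^\sharp$.
\begin{enumerate}
\item\label{main1} The natural maps from $R\Gamma_\HK(Y)$ to $R\Gamma_\rig(Y/W^0)$ and to $R\Gamma_\HK(Y\setminus D)$ are quasi-isomorphisms which respect Frobenius and monodromy.
\item\label{main2} If $\cX$ is strictly semistable, then $\Psi_{\pi,q}$ induces a quasi-isomorphism
\[R\Gamma_\HK(\cX,\pi)\otimes_FK\xrightarrow{\cong}R\Gamma_\dR(\cX).\]
\item\label{main3} Up to canonical isomorphism, the complex $R\Gamma_\HK(\cX,\pi)$, its operators $\varphi$ and $\mathbf N=e^{-1}N$, and the map $\Psi_q=\Psi_{\pi,q}$ do not depend on $\pi$.
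They are functorial in $\cX$, also across finite extensions of $K$.
The $K$-linear extensions of the maps $\Psi_q$ satisfy
\[\Psi_{q,K}=\Psi_{q',K}\circ\exp\Bigl(-\frac{\log_q(q')}{\ord_p(q')}\,\mathbf N\Bigr).\]
\item\label{main4} If $\cX$ is the weak completion of a proper strictly semistable log scheme, then the canonical maps from rigid to crystalline cohomology identify $\Psi_{\pi,\pi}$ with the crystalline Hyodo--Kato map for $\pi$, compatibly with Frobenius.
It also agrees with the map of Gro\ss e-Kl\"onne.
\end{enumerate}
\end{maintheorem}

The difficulty lies in \eqref{main1} and \eqref{main2}, which are proved in \cite{EY2} by computing the cohomology groups involved.
One passes to intersections of components of $Y$, removes the remaining components by a relative form of the theorem of Baldassarri and Chiarellotto \cite{BC}, and determines the cohomology of polydisks.
The pieces are assembled by a K\"unneth formula, whose proof needs Fr\'echet spaces, Mittag-Leffler arguments and the finiteness theorem of \cite{GK2}.
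A study of unbounded double complexes serves to exchange limits and colimits.

We compare the complexes directly instead.
Locally $s=x_1\cdots x_n$, and where $|x_1|<1$ every function is a series $\sum b_mx_1^m$ with coefficients independent of $x_1$.
We show that the two maps
\[
\sum b_ms^m\mapsto\sum(x_2\cdots x_n)^mb_m\,x_1^m,\qquad
\sum b_mx_1^m\mapsto\sum\Bigl(\frac{\partial_2^m}{m!}\cdots\frac{\partial_n^m}{m!}b_m\Bigr)s^m
\]
are inverse homotopy equivalences between a constant family of complexes and the relative log de Rham complex.
The reason is that the polynomial $\binom{T+m}{m}-1$ is divisible by $T$, with a quotient whose $p$-adic size on $\bbZ_p$ is at most $m$.
Putting $s=0$ and $s=\pi$ gives the two comparison isomorphisms.
The same equivalence, taken at $s=1$, removes the horizontal divisor.
For \eqref{main3} we adjoin the logarithms of all lifts of all uniformisers at once, so that no choice is ever made.

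Several of the ideas have earlier sources.
Localisation to the tubes of the components is used in \cite{GK3} and \cite{EY2}.
That higher order poles do not change a log de Rham complex in characteristic zero is classical \cite{De}.
The closest precedent known to us for our homotopy is the integral form of this fact due to Abbott, Kedlaya and Roe \cite[\S2.2]{AKR}, in which the denominators $\mathrm{lcm}(1,\ldots,m)$ appear.
Its overconvergent form is the subject of \cite{BC}.
Integrating $dx/x$ by adjoining a logarithm goes back to Coleman \cite{Co}.
Our algebra of logarithms is modelled on Fontaine's definition of $B_{\mathrm{st}}$ \cite{Fo}; compare also \cite{Bei}.
For \eqref{main4} we follow the strategy of \cite[\S6]{EY2}, except that the isomorphism between log rigid and log crystalline cohomology is now a conclusion rather than an input.

There are more recent approaches to Hyodo--Kato isomorphisms, through rigid analytic motives by Binda, Gallauer and Vezzani \cite{BGV}, and through saturated de Rham--Witt complexes by Binda and Saito \cite{BS}.
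They concern differently defined maps and use much more machinery.
Yamada \cite{Ya} has extended \cite{EY2} to unipotent coefficients.

\subsubsection*{Overview of the paper}

The homotopy equivalence is proved from first principles in \S\ref{sec: local}.
In \S\ref{sec: rig} we recall log rigid cohomology and define the Kim--Hain complex.
From \cite{EY2} we take only the foundations needed to define these objects, and we list them there.
Part \eqref{main1} is proved in \S\ref{sec: HK}, parts \eqref{main2} and \eqref{main3} in \S\ref{sec: map}, and part \eqref{main4} in \S\ref{sec: cris}.
The description of the cohomology over the whole disk given in \cite{EY2} is not needed for any of this, but we recover it at the end of \S\ref{sec: HK}.

%%%%%%%%%%%%%%%%
\section{Log de Rham complexes of dagger affinoids}\label{sec: local}
%%%%%%%%%%%%%%%%

This section contains the computation on which the paper rests.
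We normalise $|p|=p^{-1}$, so that $|1/m|\leq m$ for integers $m\geq1$.
All radii are taken in $p^{\bbQ}$.

\subsection{Divided powers of derivations}

Let $P$ be an \'etale algebra over $W[x_1,\ldots,x_d]$.
On $P[1/p]$ we have the operators $\partial_i=\partial/\partial x_i$, $\theta_i=x_i\partial_i$ and $\partial_i^{[m]}=\partial_i^m/m!$.
Those with different indices commute, and in the Weyl algebra one has
\begin{gather}
(\theta_i-m)x_i^m=x_i^m\theta_i,\qquad\theta_i\partial_i^{[m]}=\partial_i^{[m]}(\theta_i-m),\label{eq: commute}\\
x_i^m\partial_i^{[m]}=\binom{\theta_i}{m},\qquad\partial_i^{[m]}x_i^m=\binom{\theta_i+m}{m}.\label{eq: binomial}
\end{gather}

\begin{notation}
Choose a presentation $P=W[x_1,\ldots,x_d,z_1,\ldots,z_l]/(g_1,\ldots,g_l)$ in which the matrix $\partial g/\partial z$ is invertible over $P$ \cite[Tag 00U9]{SP}.
Let $\rho=(\rho_1,\ldots,\rho_d)$ with $0<\rho_i\leq1$.
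For $\lambda>1$ let $A_\lambda$ be the quotient by $(g_1,\ldots,g_l)$ of the Tate algebra over $F$ of the polydisk $|x_i|\leq\lambda\rho_i$, $|z_j|\leq\lambda$.
We give it the quotient $|\cdot|_\lambda$ of the Gauss norm, and write $\|\cdot\|_\lambda$ for the operator norm.
Then
\[A=A(P,\rho):=\varinjlim_{\lambda\to1}A_\lambda\]
is the dagger algebra of the subdomain $\{|x_i|\leq\rho_i\text{ for all }i\}$ of $\Spm P^\dagger[1/p]$.
It is flat over $P$, so the $x_i$ are non-zero-divisors in it.
Since $A_\lambda$ is noetherian, the kernel of $A_\lambda\to A$ already vanishes in some $A_{\lambda'}$.

The product of $\Spm A$ with the closed disk of radius $r$ has the dagger algebra $A\langle w\rangle_r^\dagger\subset A\llbracket w\rrbracket$.
It consists of the series $\sum f_mw^m$ whose coefficients come from a single $A_\lambda$ and satisfy $\sup_m|f_m|_\lambda r'^m<\infty$ for some $r'>r$.
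We put $\theta_w=w\,\partial/\partial w$, and let operators on $A$ act on coefficients.
\end{notation}

\begin{remark}\label{rem: growth}
The transition maps do not increase norms, so in the last condition one may move $\lambda$ towards $1$ while keeping $r'$.
Let $T_m$ be operators on the system $(A_\lambda)$ such that $\|T_m\|_\lambda\leq(m+1)(\lambda^Ct)^m$, with $C$ and $t$ independent of $\lambda$ and $m$.
Taking $\lambda^C<r'/r$, we see that $\sum f_mw^m\mapsto\sum T_m(f_m)w^m$ maps $A\langle w\rangle_r^\dagger$ to $A\langle w\rangle_{r/t}^\dagger$.
In particular, $\theta_w$ is bijective on the series without constant term.
\end{remark}

The next two lemmas are explicit forms of standard facts, namely the overconvergence of Taylor series and the fibration theorem (cf.\ \cite{Ber}).

\begin{lemma}\label{lem: estimate}
There is a constant $c>0$ such that for all $i$, $m$ and $\lambda$ the operator $\partial_i^{[m]}$ extends to $A_\lambda$, with
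\[\|\partial_i^{[m]}\|_\lambda\leq\min(\lambda\rho_i,\lambda^{-c})^{-m}\leq(\lambda^c/\rho_i)^m.\]
\end{lemma}

\begin{proof}
Fix $i$.
The Taylor map $\tau(f)=\sum_m\partial_i^{[m]}(f)\xi^m$ is a ring homomorphism.
Write $\tau(z)=z+\zeta$ with $\zeta=\sum_{m\geq1}\zeta_m\xi^m$.
Expanding $g(\tau(x),z+\zeta)=0$ and inverting $\partial g/\partial z$, we express each entry of $\zeta$ as a polynomial over $P$ in $\xi$ and $\zeta$.
Only monomials of degree $a$ in $\xi$ and $b$ in $\zeta$ with $2a+b\geq2$ occur.
Say that an element has degree $\leq h$ if it is represented by a polynomial in $W[x,z]$ of degree $\leq h$, and let $c_0\geq1$ bound the degrees of the finitely many coefficients.
By induction on $m$, the entries of $\zeta_m$ have degree $\leq c_0(2m-1)$.
Indeed, a monomial as above contributes terms of degree at most $c_0+c_0(2(m-a)-b)\leq c_0(2m-1)$.

Take $c\geq2c_0$ and put $\eta=\min(\lambda\rho_i,\lambda^{-c})$.
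For the submultiplicative norm $\sup_m|f_m|_\lambda\eta^m$ of a series $\sum f_m\xi^m$, each $\tau(x_j)$ has norm $\leq\lambda\rho_j$ and each $\tau(z_j)$ has norm $\leq\lambda$.
Hence $\tau$ extends to a homomorphism of norm $\leq1$ on the Tate algebra, and this factors through $A_\lambda$.
\end{proof}

\begin{lemma}\label{lem: Taylor}
Suppose that $\rho_1<1$, and let $B=A/x_1A=A(P/x_1P,(\rho_2,\ldots,\rho_d))$.
Then
\[\Phi\colon A\rightarrow B\langle w\rangle^\dagger_{\rho_1},\qquad f\mapsto\sum_m\bigl(\partial_1^{[m]}f\bmod x_1\bigr)w^m\]
is an isomorphism of algebras.
It transforms $x_1,\theta_1$ into $w,\theta_w$ and commutes with $x_i,\theta_i$ for $i\geq2$.
\end{lemma}

\begin{proof}
For $\lambda$ close to $1$, Lemma \ref{lem: estimate} gives $\|\partial_1^{[m]}\|_\lambda\leq(\lambda\rho_1)^{-m}$.
So $\Phi$ is a well-defined homomorphism, and the last assertion is clear.
For $1<\lambda'<\lambda$, the same bound shows that $\Pi(f)=\sum_j(-x_1)^j\partial_1^{[j]}f$ defines a homomorphism $A_\lambda\to A_{\lambda'}$ of norm $\leq1$.
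We have $\Pi(x_1)=0$ and $\Pi(f)\equiv f\bmod x_1$, and $\partial_1\Pi=0$ by telescoping.
Thus $\Phi'(\sum b_mw^m)=\sum\Pi(b_m)x_1^m$ defines a map $B\langle w\rangle_{\rho_1}^\dagger\to A$ with $\Phi\Phi'=\id$.
Finally,
\[\Phi'\Phi(f)=\sum_{m,j}(-1)^j\binom{m+j}{j}x_1^{m+j}\partial_1^{[m+j]}f=f,\]
where the terms have norm $\leq(\lambda'/\lambda)^{m+j}|f|_\lambda$ in $A_{\lambda'}$ and are grouped according to $m+j$.
\end{proof}

\subsection{The homotopy equivalence}

For commuting endomorphisms $\delta_1,\ldots,\delta_d$ of an $F$-vector space $M$, let $\Kos(M;\delta_i)$ be the complex $M\otimes\bigwedge^\bullet F^d$ with differential $\sum_i\delta_i\otimes(\mathbf e_i\wedge-)$.
If $h$ commutes with every $\delta_j$, then $\delta_ih$ is null-homotopic on this complex, by $h$ tensored with contraction along the $i$\textsuperscript{th} basis vector.
For $B=A(P,\rho)$, the log de Rham complex is $\omega_B^\bullet:=\Kos(B;\theta_i)$, with $\mathbf e_i=d\log x_i$.

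Fix a radius $r$ and a subset $J\subset\{1,\ldots,d\}$.
Put $y=\prod_{i\in J}x_i$ and $\rho_J=\prod_{i\in J}\rho_i$.
Let $\epsilon_i=1$ for $i\in J$ and $\epsilon_i=0$ otherwise.

\begin{proposition}\label{prop: key}
The substitution $s\mapsto wy$ is a homotopy equivalence
\[\beta\colon\Kos\bigl(B\langle s\rangle^\dagger_{r\rho_J};\theta_i\bigr)\rightarrow\Kos\bigl(B\langle w\rangle^\dagger_r;\theta_i-\epsilon_i\theta_w\bigr).\]
\end{proposition}

\begin{proof}
We have $\beta(\sum b_ms^m)=\sum y^mb_mw^m$.
In the other direction, put
\[\gamma\Bigl(\sum_mb_mw^m\Bigr)=\sum_m\Bigl(\prod_{i\in J}\partial_i^{[m]}\Bigr)(b_m)\,s^m.\]
Both maps are well defined by Remark \ref{rem: growth}, since $|x_i|_\lambda\leq\lambda\rho_i$ and $\|\partial_i^{[m]}\|_\lambda\leq(\lambda^c/\rho_i)^m$.
They are maps of complexes by \eqref{eq: commute}.

Let $\delta_i$ denote the $i$\textsuperscript{th} operator of either complex.
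For $i\in J$ it acts on the $m$\textsuperscript{th} coefficient as $\theta_i$ in the first complex, and as $\theta_i-m$ in the second.
By \eqref{eq: binomial}, both $\gamma\beta$ and $\beta\gamma$ therefore act on the $m$\textsuperscript{th} coefficient as $\prod_{i\in J}\binom{\delta_i+m}{m}$.
Summing the identities $\binom{T+j}{j}-\binom{T+j-1}{j-1}=\frac Tj\binom{T+j-1}{j-1}$ gives
\[\binom{T+m}{m}=1+T\,Q_m(T),\qquad Q_m(T)=\sum_{j=1}^m\frac1j\binom{T+j-1}{j-1}.\]
For $T=\theta_i$ or $T=\theta_i-m$, Vandermonde's identity writes each binomial coefficient in $Q_m(T)$ as a $\bbZ$-linear combination of the operators $\binom{\theta_i}{h}=x_i^h\partial_i^{[h]}$ with $h<m$.
Hence
\[\|Q_m(\delta_i)\|_\lambda\leq m\,\lambda^{(c+1)m}.\]
By Remark \ref{rem: growth}, applying $Q_m(\delta_i)$ to the $m$\textsuperscript{th} coefficient defines an endomorphism $h_i$ of either ring of series.
It commutes with every $\delta_j$.
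So $\gamma\beta$ and $\beta\gamma$ are both of the form $\prod_{i\in J}(1+\delta_ih_i)$, which is homotopic to the identity.
\end{proof}

\begin{corollary}\label{cor: fibre}
Let $L/F$ be a finite extension and $a\in L$ with $|a|\leq r\rho_J$.
Then the constant series give a quasi-isomorphism
\[\omega_B^\bullet\otimes_FL\xrightarrow{\cong}\Kos\bigl((B\langle w\rangle_r^\dagger\otimes_FL)/(wy-a);\theta_i-\epsilon_i\theta_w\bigr).\]
In particular, if $\rho_J=1$, restriction to the subdomain $\{|y|=1\}$ of $\Spm B$ is a quasi-isomorphism of log de Rham complexes.
\end{corollary}

\begin{proof}
The map $\beta\otimes L$ intertwines the endomorphisms $s-a$ and $wy-a$ of the two complexes.
These are injective: for $a\neq0$ they are units as formal power series, and for $a=0$ we use that $y$ is a non-zero-divisor.
By the five lemma, $\beta\otimes L$ induces a quasi-isomorphism on the cokernels.
As $|a|\leq r\rho_J$, the cokernel of $s-a$ is $\omega^\bullet_B\otimes_FL$.
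The last assertion is the case $L=F$, $r=1$, $a=1$.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Log rigid cohomology and Kim--Hain complexes}\label{sec: rig}
%%%%%%%%%%%%%%%%

In this section we set up the objects which occur in the theorem.
Log schemes over $k$ are assumed to be fine, separated and locally of finite type.
Weak formal log schemes are meant in the sense of \cite[\S1]{EY2}, so they need not be $p$-adic.
Their generic fibres are dagger spaces, denoted by the corresponding Gothic letters, and $\omega^\bullet$ always denotes the log de Rham complex on the generic fibre.

\begin{notation}
Let $\cS$ be $\Spwf W\llbracket s\rrbracket$ with the log structure given by $s$ and the Frobenius lift $s\mapsto s^p$.
Its generic fibre is the open unit disk, with ring of functions $F\{s\}$.
Let $W^\varnothing$ be $\Spwf W$ with the trivial log structure, and $V^\sharp$ be $\Spwf V$ with the canonical one.
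We write $j_0\colon W^0\hookrightarrow\cS$ for the fibre $s=0$ and $k^0$ for its reduction modulo $p$.
A uniformiser $\pi$ gives $j_\pi\colon V^\sharp\hookrightarrow\cS$, $s\mapsto\pi$, and thereby identifies the closed point of $V^\sharp$ with $k^0$.
\end{notation}

Let $\cT$ be one of $W^\varnothing$, $\cS$, $W^0$, $V^\sharp$, and let $Y$ be a log scheme over its closed point.
A \emph{datum} for $Y$ over $\cT$ is a homeomorphic exact closed immersion of $Y$ into a log smooth weak formal log scheme $\cZ$ over $\cT$.
(The data of \cite{EY2} have a further lifting property which we do not need.)
Data over $W^\varnothing$ and $\cS$ will always be equipped with Frobenius lifts.
We use the following two facts, on which the definition of log rigid cohomology rests; see \cite[\S1]{GK3} and \cite[\S2.2]{Sh}, or \cite[\S\S1--2]{EY2} for the present language.
\begin{enumerate}
\item[(a)] Data exist locally on $Y$. Two data $\cZ$ and $\cZ'$ have a product, namely the exactification of $Y\hookrightarrow\cZ\times_\cT\cZ'$.
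\item[(b)] Locally on $Y$, the projection of this product to $\cZ$ has the form $\cZ\times\Spwf W\llbracket t_1,\ldots,t_h\rrbracket\to\cZ$.
\end{enumerate}
By (a), the \v Cech nerve of a fine enough open covering of $Y$ carries a simplicial datum $\cZ_\bullet$, and one sets $R\Gamma_\rig(Y/\cT)=R\Gamma(\frZ_\bullet,\omega^\bullet_{\cZ_\bullet/\cT})$.
Two choices are compared through their product, using (b) and the Poincar\'e lemma.
We shall write functorial constructions for a single datum and apply them to simplicial ones without comment.

Coherent sheaves on an affinoid dagger space are acyclic \cite[Prop.~3.1]{GK1}, and by quasi-compactness so are their direct sums.
Hence on affinoids the cohomology of all our complexes is computed by global sections.

\begin{lemma}\label{lem: descent}
Let $g\colon\frZ'\to\frZ$ be a morphism of dagger spaces and $\cF\to g_*\cG$ a map of bounded below complexes of abelian sheaves.
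Let $\{\frU_j\}$ and $\{\frU'_j\}$ be admissible coverings with the same index set and $g(\frU'_j)\subset\frU_j$.
If the induced map on cohomology is bijective on all corresponding finite intersections, then $R\Gamma(\frZ,\cF)\to R\Gamma(\frZ',\cG)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Compare the two \v Cech spectral sequences.
\end{proof}

Now let $S$ be $\Spec k$ with a log structure $M$ such that $M/k^\times\cong\bbN$, with no generator chosen.
Let $Y$ be a log scheme over $S$.
We consider data $\cZ$ for $Y$ over $W^\varnothing$ on which some generator of $M$ lifts to a section of $\cM_\cZ$.
They exist locally and are stable under products.
For $S=k^0$ they include all data over $\cS$.

Let $G$ be the group of pairs $(\mu,b)\in\Gamma(\cZ,\cM_\cZ^\gp)\times M^\gp$ such that $\mu$ and $b$ have the same image on $Y$.
The second component gives a surjection $\nu\colon G\to M^\gp/k^\times=\bbZ$.
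Since $Y\hookrightarrow\cZ$ is exact, the kernel consists of the pairs $([b]v,b)$, where $[b]$ is the Teichm\"uller lift of $b\in k^\times$ and $v$ is a function with $v|_Y=1$.
For such $v$ the series $\log v$ converges on $\frZ$.

\begin{definition}\label{def: KH}
Let $\cL$ be the commutative $\cO_\frZ$-algebra generated by symbols $\Log g$ for $g\in G$, subject to
\[\Log(gg')=\Log g+\Log g',\qquad\Log([b]v,b)=\log v.\]
The \emph{Kim--Hain complex} is the differential graded algebra $\omega^\bullet_{\cZ/W^\varnothing}\otimes_{\cO_\frZ}\cL$ with $d\Log(\mu,b)=d\log\mu$.
The Frobenius lift $\phi$ extends to it by $\varphi(\Log(\mu,b))=\Log(\phi^*\mu,b^p)$.
The monodromy $N$ is the derivation which kills $\omega^\bullet_{\cZ/W^\varnothing}$ and sends $\Log g$ to $-\nu(g)$.
\end{definition}

Any $s\in G$ with $\nu(s)=1$ splits $\nu$, so $\cL$ is the polynomial algebra $\cO_\frZ[u]$ in $u=-\Log s$.
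For a datum over $\cS$ we take for $s$ the coordinate of $\cS$.
Then
\[du=-d\log s,\qquad N=\partial/\partial u,\qquad\varphi(u)=pu.\]
This is the complex $\omega^\bullet_{\cZ/W^\varnothing}[u]$ of \cite[\S3]{EY2}, where $u^i/i!$ is written $u^{[i]}$.

\begin{lemma}\label{lem: independence}
A morphism of data for $Y$ induces an isomorphism on the cohomology of the Kim--Hain complexes.
\end{lemma}

\begin{proof}
A morphism is its graph followed by a projection, and the graph is a section of the other projection.
So it suffices to treat projections.
By (b) and Lemma \ref{lem: descent} we reduce to the projection to an affinoid from its product with a closed dagger polydisk.
Use the same $u$ on both sides and filter the global sections by the degree in $u$.
On graded pieces we obtain the pull-back of log de Rham complexes, which is a quasi-isomorphism by termwise integration.
\end{proof}

We define $R\Gamma_\HK(Y)$ as the cohomology of the Kim--Hain complex of a simplicial datum.
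By Lemma \ref{lem: independence} it is independent of choices in the same way as $R\Gamma_\rig$.
When $S=k^0$ we may use data over $\cS$, so this is the rigid Hyodo--Kato cohomology of \cite{EY2}.

%%%%%%%%%%%%%%%%
\section{Rigid Hyodo--Kato cohomology}\label{sec: HK}
%%%%%%%%%%%%%%%%

In this section we apply \S\ref{sec: local} to a log scheme $Y$ which is \emph{strictly semistable} over $k^0$.
This means that Zariski locally $Y$ is strict and smooth over
\begin{equation}\label{eq: model}
\Spec k[x_1,\ldots,x_d]/(x_1\cdots x_n),\qquad1\leq n\leq d,
\end{equation}
where the log structure is given by $x_1,\ldots,x_d$ and $s\mapsto x_1\cdots x_n$.
The horizontal divisor $D$ is defined by $x_{n+1}\cdots x_d$.
Over $V^\sharp$ the definition is the same, with the equation $x_1\cdots x_n=\pi$.

\begin{construction}\label{con: model}
Call $Y$ \emph{small} if it is affine, and strict and \'etale over \eqref{eq: model}.
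This holds locally: add coordinates for the smooth morphism, and make them invertible by replacing $x_i$ with $x_i+1$ where necessary.
Affine open subsets of a small $Y$ are small.

If $Y$ is small, then $Y=\Spec P/(p,s)$ for an \'etale $W[x_1,\ldots,x_d]$-algebra $P$ \cite[Tag 04D1]{SP}, with $s=x_1\cdots x_n$.
The weak completion $\cZ$ of $\Spwf P^\dagger$ along $Y$, with the Frobenius lift $x_i\mapsto x_i^p$, is the usual datum for $Y$ over $\cS$ (cf.\ \cite[\S5.1]{GK3}).
Its generic fibre is the tube $\frZ=\{|s|<1\}\subset\Spm P^\dagger[1/p]$.

Given $0\leq\eta_0<1$, consider the affinoids $\frU_\rho=\Spm A(P,\rho)$ with $\rho\neq(1,\ldots,1)$, $\rho_i\geq\eta_0$ for $i\leq n$, and $\rho_i=1$ for $i>n$.
They lie in $\frZ$ and are stable under finite intersections.
They cover $\frZ$ admissibly, because $\{|s|\leq\eta^n\}$ is contained in the union of the sets $\{|x_i|\leq\eta\}$ for $i\leq n$.
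\end{construction}

Let $(\cT,L,a)$ be either $(W^0,F,0)$ or $(V^\sharp,K,\pi)$, and let $\ell\in L$.
A datum $\cZ$ over $\cS$ gives a datum $\cZ_a=\cZ\times_{\cS,j_a}\cT$ over $\cT$.
Since $d\log s$ vanishes in $\omega^1_{\cZ_a/\cT}$, restriction of forms together with $u\mapsto\ell$ defines a map of complexes
\[\psi_{a,\ell}\colon\omega^\bullet_{\cZ/W^\varnothing}[u]\otimes_FL\rightarrow\omega^\bullet_{\cZ_a/\cT}.\]

\begin{proposition}\label{prop: specialisation}
The map $\psi_{a,\ell}$ induces a quasi-isomorphism
\[R\Gamma_\HK(Y)\otimes_FL\xrightarrow{\cong}R\Gamma_\rig(Y/\cT).\]
\end{proposition}

\begin{proof}
As $L/F$ is finite, $-\otimes_FL$ commutes with products and with cohomology.
Arguing termwise on a \v Cech nerve, we may assume that $Y$ is small, and by Lemma \ref{lem: independence} we may use the datum of Construction \ref{con: model}.
Take $\eta_0=|a|^{1/n}$ there.
By Lemma \ref{lem: descent} it suffices to treat the global sections over one $\frU_\rho=\Spm A$ and over its fibre at $a$.
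We have $|a|\leq\rho_1\cdots\rho_n$, and after renumbering $\rho_1<1$.
Lemma \ref{lem: Taylor} gives $A=B\langle w\rangle_{\rho_1}^\dagger$ with $w=x_1$.
We apply the notation of Proposition \ref{prop: key} to $B$, $r=\rho_1$ and $J=\{2,\ldots,n\}$, so that $s=wy$.

Since $d\log s=d\log x_1+\cdots+d\log x_n$, the source of $\psi_{a,\ell}$ is the scalar extension of
\[\Kos\bigl(A[u];\ \theta_w-N,\ (\theta_i-\epsilon_iN)_{i\geq2}\bigr).\]
The operator $\theta_w-N$ respects the decomposition $A[u]=B[u]\oplus wA[u]$.
It is bijective on the second summand, where $\theta_w$ is bijective and commutes with the locally nilpotent operator $N$.
On the first summand it is $-\partial/\partial u$, which is surjective with kernel $B$.
Hence the inclusion of $\omega_B^\bullet\otimes_FL$ into the source is a quasi-isomorphism.

In the basis $d\log x_2,\ldots,d\log x_d$ of relative forms, the target of $\psi_{a,\ell}$ is
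\[\Kos\bigl((A\otimes_FL)/(wy-a);\ (\theta_i-\epsilon_i\theta_w)_{i\geq2}\bigr).\]
The restriction of $\psi_{a,\ell}$ to $\omega_B^\bullet\otimes_FL$ is thus the quasi-isomorphism of Corollary \ref{cor: fibre}.
\end{proof}

\begin{corollary}\label{cor: part one}
Part \eqref{main1} of the theorem holds.
Moreover, the restriction map $R\Gamma_\rig(Y/\cT)\to R\Gamma_\rig((Y\setminus D)/\cT)$ is a quasi-isomorphism for $\cT=W^\varnothing,W^0,V^\sharp$.
\end{corollary}

\begin{proof}
The natural map to $R\Gamma_\rig(Y/W^0)$ is $\psi_{0,0}$.
It is a quasi-isomorphism by Proposition \ref{prop: specialisation}, and it clearly commutes with Frobenius.
The monodromy of its target is by definition the connecting map of
\[0\rightarrow\omega^\bullet_{\cZ_0/W^0}[-1]\xrightarrow{d\log s\wedge}\omega^\bullet_{\cZ/W^\varnothing}/s\,\omega^\bullet_{\cZ/W^\varnothing}\rightarrow\omega^\bullet_{\cZ_0/W^0}\rightarrow0.\]
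Setting $u=0$ lifts $\psi_{0,0}$ to a graded map $\widetilde\psi$ into the middle term, and $d\widetilde\psi-\widetilde\psi d=d\log s\wedge\psi_{0,0}N$.
This is the compatibility with monodromy.

For the restriction to $Y\setminus D$ we reduce as before to one $\frU_\rho$.
Removing $D$ replaces it with the subdomain $\{|x_{n+1}\cdots x_d|=1\}$.
By the last assertion of Corollary \ref{cor: fibre}, applied to $A(P,\rho)$ and $J=\{n+1,\ldots,d\}$, this does not change the cohomology of $\omega^\bullet_{\cZ/W^\varnothing}$.
Filtering by the degree in $u$ gives the same for the Kim--Hain complex.
The cases of $W^0$ and $V^\sharp$ follow by Proposition \ref{prop: specialisation}.
\end{proof}

We end the section with a complement which is not used later.
Its proof quotes the theorem that a smooth affinoid dagger space over $F$ has finite dimensional de Rham cohomology \cite[Cor.~3.5]{GK2}.

\begin{corollary}\label{cor: disk}
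If $Y$ is quasi-compact, then each $H^i_\HK(Y)$ is finite dimensional, and $u\mapsto0$ induces a quasi-isomorphism $R\Gamma_\HK(Y)\otimes_FF\{s\}\to R\Gamma_\rig(Y/\cS)$.
\end{corollary}

\begin{proof}
Using finite coverings, we may take $Y$ small and replace $\frZ$ with $\{|x_i|<1\text{ for }i\in I\}$, where $1\in I\subset\{1,\ldots,n\}$.
This space is exhausted, as $\eta\to1$, by the $\frU_\rho$ with $\rho_i=\eta$ for $i\in I$ and $\rho_i=1$ otherwise.
In the notation of the proof of Proposition \ref{prop: specialisation}, the Kim--Hain cohomology of $\frU_\rho$ is $H=H^*(\omega_B^\bullet)$.
By Lemma \ref{lem: Taylor} and Remark \ref{rem: growth}, reduction modulo the $x_i$ with $i\in I\setminus\{1\}$ does not change $H$.
So $H$ is independent of $\eta$, and is a finite sum of shifts of $H^*(\omega_C^\bullet)$ for $C=A/(x_i)_{i\in I}$.
By Corollary \ref{cor: fibre}, the latter is the de Rham cohomology of the smooth affinoid in $\Spm C$ on which the remaining coordinates have absolute value $1$.
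Thus $H$ is finite dimensional.

Choose a quasi-isomorphism $H\to\omega_B^\bullet$.
Its cone $E$ is exact, and is a direct limit of complexes of Banach spaces $E_\lambda$.
Fix $\lambda$ and a sequence $\lambda_j\to1$.
The Banach space $Z_\lambda$ of cocycles in $E_\lambda$ is the union of the images of the Banach spaces $\{(z,v)\in Z_\lambda\times E_{\lambda_j}\mid z=dv\text{ in }E_{\lambda_j}\}$.
By Baire's theorem and the open mapping theorem, one of these projections is surjective and open.
So the elements of $Z_\lambda$ have primitives in one $E_{\lambda_j}$, with norms larger by a bounded factor.
Hence $E\langle s\rangle_r^\dagger$ is exact for every $r$.
Proposition \ref{prop: key} now gives
\[H\otimes_FF\langle s\rangle^\dagger_{r}\xrightarrow{\cong}H^*(\frU_\rho,\omega^\bullet_{\cZ/\cS}),\qquad r=\eta^{|I|}.\]
We conclude by passing to the limit, since $R\varprojlim_{r\to1}F\langle s\rangle_r^\dagger=F\{s\}$.
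\end{proof}

\begin{remark}
In \cite{EY2} the second assertion is stated without quasi-compactness, but some such hypothesis is needed.
For a countably infinite disjoint union of copies of $k^0$ the map is $F^{\bbN}\otimes_FF\{s\}\to F\{s\}^{\bbN}$, which is not surjective.
\end{remark}

%%%%%%%%%%%%%%%%
\section{Rigid Hyodo--Kato map}\label{sec: map}
%%%%%%%%%%%%%%%%

We now define the Hyodo--Kato map without choosing a uniformiser.
Let $\cX$ be log smooth and adic over $V^\sharp$.
Let $S$ be the closed point of $V^\sharp$ with the induced log structure, so that $M^\gp=K^\times/(1+\frm)$, and put $Y=\cX\times_{V^\sharp}S$.
We set
\[R\Gamma_\HK(\cX)=R\Gamma_\HK(Y),\qquad R\Gamma_\dR(\cX)=R\Gamma(\frX,\omega^\bullet_{\cX/V^\sharp})=R\Gamma_\rig(Y/V^\sharp).\]
The last equality holds because $\cX$ is itself a datum for $Y$.
The normalised monodromy $\mathbf N=e^{-1}N$ sends $\Log(\mu,b)$ to $-\ord_p(b)$.
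For $q\in\frm\setminus\{0\}$, let $\log_q\colon K^\times\to K$ be the homomorphism which extends the logarithm on $1+\frm$ and kills $q$ and all Teichm\"uller lifts.

\begin{definition}\label{def: map}
Let $\cZ$ be a datum for $Y$ over $W^\varnothing$ as in Definition \ref{def: KH}, let $\cY$ be a datum for $Y$ over $V^\sharp$, and let $\iota\colon\cY\to\cZ$ be a morphism over $W^\varnothing$ which is the identity on $Y$.
We extend $\iota^*$ to a map of differential graded algebras $\omega^\bullet_{\cZ/W^\varnothing}\otimes\cL\to\omega^\bullet_{\cY/V^\sharp}$ by
\begin{equation}\label{eq: psi}
\Log(\mu,b)\mapsto\log_q(\tilde b)+\log\bigl(\iota^*\mu/\tilde b\bigr),
\end{equation}
where $\tilde b\in K^\times$ lifts $b$.
Let $\Psi_q\colon R\Gamma_\HK(\cX)\to R\Gamma_\dR(\cX)$ be the resulting map.
\end{definition}

Here $\iota^*\mu/\tilde b$ is a function equal to $1$ on $Y$, so its logarithm converges.
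Changing $\tilde b$ by an element of $1+\frm$ does not change the sum.
The formula respects the relations of $\cL$, and it respects $d$ because $d\log\tilde b=0$ over $V^\sharp$.
Two choices of $\iota$ are both dominated by their product, and \eqref{eq: psi} is natural in $\iota$.
Hence $\Psi_q$ does not depend on this choice.

To see that $\iota$ exists, choose a uniformiser $\pi$.
This identifies $S$ with $k^0$, and computing with a simplicial datum $\cZ$ over $\cS$ identifies $R\Gamma_\HK(\cX)$ with the complex $R\Gamma_\HK(\cX,\pi)$ of \cite[\S4]{EY2}.
Take for $\iota$ the inclusion $\cZ_\pi\hookrightarrow\cZ$.
Then $\iota^*s=\pi$, so \eqref{eq: psi} sends $u$ to $-\log_q(\pi)$.
This is the definition of $\Psi_{\pi,q}$, whence
\begin{equation}\label{eq: agree}
\Psi_{\pi,q}=\Psi_q\qquad\text{for every }\pi.
\end{equation}

\begin{proposition}\label{prop: map}
Parts \eqref{main2} and \eqref{main3} of the theorem hold.
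\end{proposition}

\begin{proof}
Part \eqref{main2} is Proposition \ref{prop: specialisation} with $a=\pi$ and $\ell=-\log_q(\pi)$.
The independence of $\pi$ follows from \eqref{eq: agree}, as Definitions \ref{def: KH} and \ref{def: map} involve no uniformiser.
For the same reason, the identifications between the complexes $R\Gamma_\HK(\cX,\pi)$ are transitive.

Let $K'/K$ be finite and let $f\colon\cX'\to\cX$ be a morphism over $V'^\sharp\to V^\sharp$.
Choose locally $\iota\colon\cY\to\cZ$ for $Y$ and $\iota'\colon\cY'\to\cZ'$ for the special fibre $Y'$ of $\cX'$.
Replacing $\cZ'$ and $\cY'$ with the exactifications of $Y'$ in $\cZ\times_{W^\varnothing}\cZ'$ and $\cY\times_{V^\sharp}\cY'$, we may assume that $\iota'$ maps to $\iota$.
Pull-back of forms and $\Log(\mu,b)\mapsto\Log(f^*\mu,b)$ then define $f^*_\HK$.
Taking products again shows that it is independent of choices and compatible with composition.
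It commutes with $\varphi$.
It commutes with $\mathbf N$ and satisfies $\Psi_q\circ f_\HK^*=f_\dR^*\circ\Psi_q$, because $\ord_p$ and $\log_q$ on $K'^\times$ extend those on $K^\times$.

Finally, put $t=\log_q(q')/\ord_p(q')$.
Then $\log_q=\log_{q'}+t\ord_p$, as both sides agree on $V^\times$ and on $q'$.
Since $\mathbf N$ is a locally nilpotent derivation, $\exp(-t\mathbf N)$ is the algebra automorphism which fixes forms and sends $\Log(\mu,b)$ to $\Log(\mu,b)+t\ord_p(b)$.
So \eqref{eq: psi} gives $\Psi_{q,K}=\Psi_{q',K}\circ\exp(-t\mathbf N)$.
\end{proof}

\begin{remark}
For two uniformisers, the case $q=\pi$, $q'=\pi'$ is the transition formula $\Psi_{\pi,\pi,K}=\Psi_{\pi',\pi',K}\circ\exp(e\log(\pi/\pi')\,\mathbf N)$.
\end{remark}

%%%%%%%%%%%%%%%%
\section{Comparison with the crystalline Hyodo--Kato map}\label{sec: cris}
%%%%%%%%%%%%%%%%

It remains to prove part \eqref{main4}.
Let $X$ be a proper strictly semistable log scheme over $V^\sharp$, with weak completion $\cX$, reduction $X_1$ modulo $p$ and special fibre $Y$.
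Fix a uniformiser $\pi$.
Let $R_\PD\subset F\llbracket s\rrbracket$ be the $p$-adically completed divided power envelope of $W[s]\to V/p$, $s\mapsto\pi$, and $\cS_\PD$ its formal spectrum with the log structure given by $s$.
Morphisms in the derived category of $F$-vector spaces are determined by their effect on cohomology.
So we fix a degree $i$ and put
\[M_0=H^i_\cris(Y/W^0)_\bbQ,\qquad M_\PD=H^i_\cris(X_1/\cS_\PD)_\bbQ,\qquad M_\pi=H^i_\cris(X_1/V^\sharp)_\bbQ.\]

We recall the classical construction \cite[\S3, Thm.~5.1, Lem.~5.2]{HK}; see also \cite[\S4.4]{Ts}.
The space $M_0$ is finite dimensional and its Frobenius is bijective.
The map $j_0^*\colon M_\PD\to M_0$ has an $F$-linear Frobenius equivariant section $s_\pi$, which induces $R_\PD\otimes_WM_0\cong M_\PD$.
The crystalline Hyodo--Kato map is $\Psi_\pi^\cris=j_\pi^*\circ s_\pi$, and it induces $M_0\otimes_FK\cong M_\pi$.

\begin{construction}
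We also recall the canonical maps from rigid to crystalline cohomology (cf.\ \cite[\S5]{EY1}).
In Construction \ref{con: model}, choose the algebras $P$ so that the schemes $\Spec P\otimes_{W[s]}V$ form a finite open covering of $X$.
The resulting simplicial datum $\cZ_\bullet$ then contains the \v Cech nerve of a covering of $X_1$ as an exact closed subscheme.
The log de Rham complex of the completed divided power envelope computes $M_\PD$ \cite[Thm.~6.4]{Ka}.
By (b), this envelope is locally a completed divided power polynomial algebra over $P\otimes_{W[s]}R_\PD$, so it has no $p$-torsion.
In it, $f^p$ is divisible by $p$ for every $f$ in the ideal of $X_1$.
Hence forms on the subspace of $\frZ_\bullet$ defined by the inequalities $|f|^p\leq|p|$ map to forms on the envelope with $p$ inverted.
Doing the same for the fibres at $0$ and $\pi$ gives a commutative diagram
\[\xymatrix{
H^i_\rig(Y/W^0)\ar[d]_{\kappa_0}&H^i_\rig(Y/\cS)\ar[l]_-{j_0^*}\ar[r]^-{j_\pi^*}\ar[d]_{\kappa}&H^i_\dR(\cX)\ar[d]^{\kappa_\pi}\\
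M_0&M_\PD\ar[l]_-{j_0^*}\ar[r]^-{j_\pi^*}&M_\pi
}\]
whose left square is Frobenius equivariant.
Computed with the datum $\cX$, the map $\kappa_\pi$ is the passage from $\frX$ to its associated rigid space.
It is bijective, because a proper dagger space and its rigid space have the same coherent cohomology \cite[\S3]{GK1}.
\end{construction}

Identify $H=H^i_\HK(\cX)$ with $H^i_\rig(Y/W^0)$ by Corollary \ref{cor: part one}.
Then $u\mapsto0$ gives a Frobenius equivariant section $\alpha\colon H\to H^i_\rig(Y/\cS)$ of $j_0^*$, and $\Psi_{\pi,\pi}=j_\pi^*\alpha$ because $\log_\pi(\pi)=0$.

\begin{proposition}\label{prop: cris}
The map $\kappa_0$ is bijective, and $\kappa_\pi\circ\Psi_{\pi,\pi}=\Psi_\pi^\cris\circ\kappa_0$.
Moreover, $j_\pi^*\alpha'=\Psi_{\pi,\pi}$ for every $F$-linear Frobenius equivariant section $\alpha'\colon H\to H^i_\rig(Y/\cS)$ of $j_0^*$.
\end{proposition}

\begin{proof}
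Use $s_\pi$ to embed $M_\PD$ into $M_0\llbracket s\rrbracket$.
Then $j_0^*$ takes the constant term, and Frobenius acts by the injective map $\sum v_ms^m\mapsto\sum\varphi(v_m)s^{pm}$.
By part \eqref{main2}, the map $j_\pi^*\kappa\alpha=\kappa_\pi\Psi_{\pi,\pi}$ induces $H\otimes_FK\cong M_\pi$.
So $H$ is finite dimensional and $\kappa\alpha$ is injective.
Therefore $\varphi$ is injective on $H$, and hence bijective.

Write $\kappa\alpha'=\sum_m\alpha'_ms^m$ with $\alpha'_m\colon H\to M_0$, so that $\alpha'_0=\kappa_0$.
Suppose that $m>0$ is minimal with $\alpha'_m\neq0$.
The coefficient of $s^m$ in $\kappa\alpha'\varphi=\varphi\kappa\alpha'$ gives $\alpha'_m\varphi=0$, a contradiction.
Thus $\kappa\alpha'=s_\pi\kappa_0$, and consequently
\[\kappa_\pi j_\pi^*\alpha'=\Psi_\pi^\cris\kappa_0.\]
As $\kappa_\pi$ is injective, $j_\pi^*\alpha'$ does not depend on $\alpha'$, and the case $\alpha'=\alpha$ gives the two formulas.
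Finally, $\kappa_0$ is bijective because $\kappa_\pi$ and the $K$-linear extensions of $\Psi_{\pi,\pi}$ and $\Psi_\pi^\cris$ are.
\end{proof}

Gro\ss e-Kl\"onne's map \cite[Thm.~3.1]{GK3}, extended to horizontal divisors in \cite[\S3.1]{EY1}, has the form $j_\pi^*\circ(j_0^*)^{-1}$ on the cohomology of an auxiliary simplicial log scheme with boundary.
This cohomology maps to $H^i_\rig(Y/\cS)$ compatibly with $j_0^*$, $j_\pi^*$ and Frobenius \cite[\S5.2, Lem.~5.7]{EY1}.
So his map is $j_\pi^*\alpha'$ for a section $\alpha'$ as in Proposition \ref{prop: cris}, and it equals $\Psi_{\pi,\pi}$.
By Corollary \ref{cor: part one}, both comparisons remain valid when the horizontal divisor is removed from $\cX$.
This proves part \eqref{main4} and completes the proof of the theorem.

\end{document}
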